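\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Logarithmic singularities do not rotate]{Logarithmic singularities of the Lane--Emden equation do not rotate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At certain resonant exponents, sign-changing solutions of $-\Delta u=\pm|u|^{q-1}u$ can behave, near a point or near infinity, like a homogeneous harmonic function times a power of a logarithm. Since the nonlinearity is not analytic, the {\L}ojasiewicz--Simon theory does not say whether the harmonic function is the same at all scales. We prove that it is, in every dimension $N\geq 3$ and at every resonant exponent, superlinear or sublinear. For $q>1$ we determine exactly which profiles occur. The result persists if the nonlinearity carries a positive real analytic angular coefficient, but we show that with a smooth coefficient the singularity can rotate forever.
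\end{abstract}

\maketitle

\section{Introduction}

To describe a solution of a scale invariant elliptic equation near an isolated singularity, or near infinity, one passes to polar coordinates and treats the logarithm of the radius as time. The central issue is then whether the solution settles down to a single angular profile. The model case is the equation
\begin{equation}\label{eq_main}
-\Delta u=\kappa\, K\!\left(\tfrac{x}{|x|}\right)|u|^{q-1}u,\qquad \kappa\in\{+1,-1\},
\end{equation}
in $\R^N$, where $N\geq 3$, $q>0$, $q\neq 1$, and $K$ is a positive smooth function on the unit sphere $S=S^{N-1}$. For $K\equiv 1$ this is the Lane--Emden equation if $\kappa=1$, and the Emden--Fowler equation with absorption if $\kappa=-1$. We consider classical solutions, of arbitrary sign, in a punctured neighborhood of $x_\ast\in\{0,\infty\}$. We write $t=|\log|x||$, and we set $\iota=1$ if $x_\ast=0$ and $\iota=-1$ if $x_\ast=\infty$.

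The equation is invariant under $u(x)\mapsto \lambda^\alpha u(\lambda x)$, where $\alpha=2/(q-1)$. We call $q$ \emph{resonant} if there is a nonzero harmonic function on $\R^N\setminus\{0\}$ that is homogeneous of degree $-\alpha$. This happens precisely for
\begin{equation}\label{eq_res}
q=\frac{N+k}{N+k-2}\quad (k\geq 0)\qquad\text{or}\qquad q=\frac{k-2}{k}\quad (k\geq 3),
\end{equation}
where $\alpha=N+k-2$ or $\alpha=-k$, respectively. The harmonic functions in question are $|x|^{-\alpha}Y(x/|x|)$, where $Y$ lies in the space $\cH_k$ of spherical harmonics of degree $k$. At a resonant exponent they are neutral modes, and the nonlinearity makes them drift on a logarithmic scale. The prototype is the borderline case in the classification of positive singular solutions \cite{Lions,GS,Aviles,CGS}:

\begin{theorem}[{logarithmic singularities of positive solutions \cite{Aviles}}]\label{thm_aviles}
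If $u>0$ solves $-\Delta u=u^{N/(N-2)}$ in a punctured ball, then either the singularity is removable, or
\begin{equation}
\lim_{x\to 0}|x|^{N-2}\,t^{\frac{N-2}{2}}u(x)=\Big(\frac{N-2}{\sqrt2}\Big)^{N-2}.
\end{equation}
\end{theorem}

The counterpart at infinity for the absorption equation is due to V\'eron \cite{Veron_infty}. In these results $k=0$, so there is only one neutral direction. For $k\geq 1$ the solution changes sign and $\dim\cH_k\geq N$, which raises the following question.

\begin{question}[rotating logarithmic singularities]\label{question}
When a solution follows the neutral modes at a resonant exponent, does it select a single spherical harmonic, or can its profile keep moving in $\cH_k$ as $x\to x_\ast$?
\end{question}

This is the resonant part of the problem of classifying sign-changing singularities, which goes back to V\'eron \cite{Veron_sing}. In the plane, where the angular variable is one-dimensional, such singularities were classified by Chen--Matano--V\'eron \cite{CMV} and Bidaut-V\'eron--Bouhar \cite{BB}. In higher dimensions the standard tool is Simon's theorem \cite{Simon}, which has been applied to positive solutions in \cite{BV} and recently in \cite{XY}. For slowly converging solutions it is complemented by the work of Adams--Simon \cite{AS} and Choi--Hung \cite{ChoiHung}. This theory requires an analytic nonlinearity. However, $|u|^{q-1}u$ is not even smooth at $u=0$ for any of the exponents \eqref{eq_res} with $k\geq 1$.

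The same question arises for $q<1$, where it concerns the zeros of solutions. Soave--Terracini \cite{ST} showed that solutions of the sublinear Lane--Emden equation vanish to order at most $2/(1-q)$. When this number is an integer, their subsequential blowups at a zero of maximal order may be harmonic polynomials. For the related unstable obstacle problem, which corresponds to $q=0$ and $k=2$, Andersson--Shahgholian--Weiss \cite{ASW1,ASW2} proved uniqueness of such blowups in dimensions two and three by an explicit analysis of quadratic polynomials. To our knowledge, Question \ref{question} has not been answered for general $k$ in any dimension $N\geq 3$.

We answer it for all $N\geq 3$ and all $k$. Let $P$ be the $L^2$-orthogonal projection onto $\cH_k$, and define the set of admissible profiles by
\begin{equation}\label{eq_profiles}
\cY=\Big\{Y\in\cH_k\setminus\{0\}\,:\, P\big(K|Y|^{q-1}Y\big)=\tfrac12(2k+N-2)|\alpha|\,Y\Big\}.
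\end{equation}
Up to normalization, these are the critical points of $\int_S K|Y|^{q+1}$ on the unit sphere of $\cH_k$. In particular, $\cY$ is not empty. For $K\equiv1$ and $k\geq 1$ it is invariant under rotations, and so it has no isolated points.

\begin{theorem}[uniqueness of logarithmic profiles]\label{thm_main}
Let $q$ be one of the exponents \eqref{eq_res}, and let $K$ be real analytic, e.g. $K\equiv 1$. Let $u$ be a solution of \eqref{eq_main} near $x_\ast$ such that, as $x\to x_\ast$,
\begin{equation}\label{eq_hyp}
|x|^\alpha u=o(1)\ \text{ if } q>1,\qquad |x|^\alpha u=o(e^{t})\ \text{ if } q<1.
\end{equation}
Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item $|x|^\alpha u=O(e^{-t})$ if $q>1$, respectively $|x|^\alpha u=O(1)$ if $q<1$.
\item $\kappa=\iota$, and there is a single profile $Y\in\cY$ such that
\begin{equation}\label{eq_asymp}
u(x)=|x|^{-\alpha}\,\big|\log|x|\big|^{-\alpha/2}\Big(Y\big(\tfrac{x}{|x|}\big)+o(1)\Big)\qquad\text{as } x\to x_\ast.
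\end{equation}
\end{enumerate}
\end{theorem}

For $k=0$ and $K\equiv 1$ the constant in \eqref{eq_asymp} agrees, up to sign, with the one in Theorem \ref{thm_aviles}. For $q<1$ and $x_\ast=0$ the theorem says that a solution which is $o(|x|^{k-1})$ but not $O(|x|^k)$ has a unique harmonic blowup, and has size exactly $|x|^k|\log|x||^{k/2}$.

In the superlinear case there are no restrictions on the profile beyond \eqref{eq_profiles}:

\begin{theorem}[realization of all profiles]\label{thm_exist}
Let $q>1$ be resonant and let $\kappa=\iota$. Then for every $Y\in\cY$ there is a solution of \eqref{eq_main} near $x_\ast$ that satisfies \eqref{eq_asymp}.
\end{theorem}

For example, the Thomas--Fermi equation $\Delta u=|u|^{1/2}u$ in $\R^3$ is resonant with $k=3$. Hence, a solution in an exterior domain that is $o(|x|^{-4})$ is either $O(|x|^{-5})$, or is asymptotic to $|x|^{-4}(\log|x|)^{-2}$ times a fixed spherical harmonic of degree three. By symmetry $\cY$ contains a multiple of $\sigma_1\sigma_2\sigma_3$, so this profile occurs.

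Although Theorem \ref{thm_main} does not need an analytic nonlinearity, it fails if $K$ is merely smooth:

\begin{theorem}[rotating singularities]\label{thm_rot}
Let $q=\frac{N+1}{N-1}$ and $\kappa=\iota$. Every $C^\infty$-neighborhood of the constant function $1$ contains a coefficient $K$ for which \eqref{eq_main} has a solution near $x_\ast$ of the form
\begin{equation}
u(x)=|x|^{1-N}\,t^{\frac{1-N}{2}}\Big(R(t)\big\langle\theta(t),\tfrac{x}{|x|}\big\rangle+o(1)\Big),
\end{equation}
where $R$ is bounded between two positive constants, and where the unit vector $\theta(t)$ approaches a great circle and winds around it infinitely many times.
\end{theorem}

We stress that our results concern the logarithmic regime only. If $|x|^\alpha u$ stays of order one, then the limit profiles solve a nonlinear equation on the sphere, and we do not settle their uniqueness. For $q<1$ we also do not determine which elements of $\cY$ occur.

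\bigskip

Let us outline the proofs. We first prove a quantitative form of the Merle--Zaag lemma \cite{MZ}: if the neutral mode $z(t)\in\cH_k$ dominates, then all other modes together are $O(\|z\|^q)$. It follows that the normalized neutral mode moves, in the time $\log t$, by a gradient flow on $\cH_k$ with an exponentially small error. Integrable errors in the equations for the neutral modes were used to exclude rotations by Filippas--Liu \cite{FL} for semilinear heat equations, and by Du--Haslhofer \cite{DH}, via a quantitative Merle--Zaag lemma, for the mean curvature flow. There the limiting system is an explicit matrix Riccati equation. Ours is not explicit, and its potential involves the nonanalytic function $\int_S K|Y|^{q+1}$. The key observation is that resonant exponents are rational, so that this function is the volume of a subanalytic family of sets. By Comte--Lion--Rolin \cite{CLR} it is therefore definable in an o-minimal structure, and Kurdyka's inequality \cite{Kurdyka} can take the place of the {\L}ojasiewicz inequality. For Theorem \ref{thm_rot} we invert a cosine transform to turn the potential into a spiral of the kind found in \cite{PdM,AMA}. Such spirals underlie other smooth counterexamples to convergence, see e.g. \cite{White,PS}.

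\bigskip

\section{The proof}

Throughout, $q$ is one of the exponents \eqref{eq_res}. We write $\|\cdot\|$ for the supremum norm on $S$ and $\|\cdot\|_2$ for the $L^2$ norm; the two are equivalent on $\cH_k$. Let $P_j$ be the projection onto $\cH_j$, so that $P=P_k$, and let $\lambda_j=j(j+N-2)$. We set
\begin{equation}
f(v)=|v|^{q-1}v,\quad m=\frac{\alpha}{2}=\frac{1}{q-1},\quad b=2k+N-2,\quad a=\iota\sgn(\alpha)\,b,
\end{equation}
and note that $mq=m+1$. In both cases of \eqref{eq_res} we have $\alpha(\alpha+2-N)=\lambda_k$ and $\iota(2\alpha+2-N)=a$. Hence, in terms of $v(t,\sigma)=|x|^\alpha u(x)$, where $\sigma=x/|x|$ and $t=-\iota\log|x|$, equation \eqref{eq_main} becomes
\begin{equation}\label{eq_cyl}
Lv=-\kappa Kf(v),\qquad L=\partial_t^2+a\,\partial_t+\Delta_S+\lambda_k,
\end{equation}
on a half-cylinder $[T,\infty)\times S$. We begin by separating the neutral mode of $L$ from the rest.

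\begin{lemma}[representation formula]\label{lem_rep}
There are linear operators $G(t)$ on $C(S)$, defined for $t\neq0$ and of norm at most $Ce^{-|t|}$, with the following properties. Let $F$ be continuous on $[T,\infty)\times S$ with $\|F(t)\|=O(e^{\vartheta t})$ for some $\vartheta\in(0,1)$, and set
\begin{equation}
\cG F(t)=\int_T^\infty G(t-s)F(s)\,ds.
\end{equation}
\begin{enumerate}[(a)]
\item If $z:[T,\infty)\to\cH_k$ satisfies $z'=-PF/a$, then $v=z+\cG F$ solves $Lv=-F$ for $t>T$ in the sense of distributions. If $F$ is bounded, then $\cG F$ satisfies local Lipschitz bounds that depend on $F$ only through $\sup|F|$.
\item Conversely, if $v\in C^2([T,\infty)\times S)$ solves $Lv=-F$ and $\|v(t)\|=o(e^t)$, then there is such a $z$ with $\|v(t)-z(t)-\cG F(t)\|=O(e^{-t})$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cH_j$ the operator $L$ acts as $L_j=\partial_t^2+a\partial_t+\lambda_k-\lambda_j$. Its characteristic roots are $-\frac a2\pm\nu_j$, where $\nu_j=j+\frac{N-2}{2}$. Since $|a|=2\nu_k$, the roots are distinct integers, and zero is a root only for $j=k$. For $j>k$ they have opposite signs and modulus at least $j-k$.

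For $j\neq k$ let $G_j$ be the fundamental solution of $-L_j$ that decays at both ends. For $j=k$ set
\begin{equation}
G_k(t)=b^{-1}e^{-b|t|}\,1_{\{at>0\}},
\end{equation}
so that $G_k-a^{-1}1_{\{t>0\}}$ is a fundamental solution of $-L_k$. We define $G(t)=\sum_j G_j(t)P_j$. Note that $|G_j(t)|\leq Ce^{-|t|}$ for $j\leq k$, while for $j>k$ we have
\begin{equation}
G_j(t)=g_j(t):=\frac{e^{-at/2-\nu_j|t|}}{2\nu_j}\leq e^{-(j-k)|t|}.
\end{equation}
Since $P_j$ has norm at most $C(1+j)^{N-2}$ on $C(S)$, this gives the asserted bound for $|t|\geq 1$. For $|t|\leq 1$ we use the expansion of the Newtonian kernel in zonal harmonics, which shows that $\sum_{j\geq0}g_j(t)P_j$ has the positive kernel
\begin{equation}
\frac{e^{-at/2}}{(N-2)|S|}\big(2\cosh t-2\langle\sigma,\sigma'\rangle\big)^{-\frac{N-2}{2}}.
\end{equation}
The norm of this operator is thus its value $g_0(t)$ on the constant function $1$, and it differs from $G(t)$ by finitely many bounded terms.

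Now set $z_0(t)=-a^{-1}\int_T^{\max(t,T)}PF$. Projecting onto each $\cH_j$, we see that
\begin{equation}
L(z_0+\cG F)=-1_{\{t\geq T\}}F\qquad\text{on }\R\times S.
\end{equation}
Constants in $\cH_k$ lie in the kernel of $L$. Together with interior elliptic estimates this proves (a).

For (b), the function $v_0=v-z_0-\cG F$ is continuous, solves $Lv_0=0$ for $t>T$, and is $o(e^t)$. Each $P_jv_0$ is a combination of two exponentials. Those with a positive exponent are absent, since the exponents are integers. We add the coefficient of the exponent zero to $z_0$ to obtain $z$. What remains is $O(e^{-t})$ in each of the modes $j\leq k$, and for $j>k$ we have
\begin{equation}
\|P_jv_0(t)\|\leq C(1+j)^{N-2}e^{-(j-k)(t-T)}\|v_0(T)\|.
\end{equation}
Summing over $j$ for $t\geq T+1$ proves (b).
\end{proof}

Let $u$ be as in Theorem \ref{thm_main}, and set $V(t)=\|v(t)\|$. Thanks to \eqref{eq_hyp}, we can apply Lemma \ref{lem_rep} (representation formula) with $F=\kappa Kf(v)$. This gives a decomposition $v=z+w$, where $z(t)\in\cH_k$ and
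\begin{equation}\label{eq_zw}
z'=-\frac{\kappa}{a}P\big(Kf(v)\big),\qquad \|w(t)\|\leq Ce^{-t}+C\int_T^\infty e^{-|t-s|}V(s)^q\,ds.
\end{equation}
From now on constants may depend on $u$. The quantity
\begin{equation}
\Lambda(t)=\|z(t)\|_2^{1-q}
\end{equation}
is large when the nonlinear term is small compared to $z$, both for $q>1$ and for $q<1$.

\begin{lemma}[quantitative Merle--Zaag estimate]\label{lem_MZ}
Suppose that alternative (i) of Theorem \ref{thm_main} fails. Then there are $T_1,\Lambda_0,C<\infty$ such that $\Lambda$ is finite and unbounded on $[T_1,\infty)$, and
\begin{equation}\label{eq_MZ}
\|w(t)\|\leq C\|z(t)\|^q\qquad\text{whenever } t\geq T_1 \text{ and }\Lambda(t)\geq\Lambda_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=\frac{1}{2q}$ if $q>1$, and $\beta=1$ if $q<1$, so that $\beta q<1$. We consider the envelope
\begin{equation}
M(t)=\max_{s\geq T}e^{-\beta|t-s|}V(s).
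\end{equation}
The maximum is attained by \eqref{eq_hyp}, and we call any $s$ that attains it a maximizer for $t$. Clearly $V(s)\leq M(s)\leq e^{\beta|t-s|}M(t)$. Since $v\not\equiv 0$, we also have $M(t)^q\geq ce^{-t}$. Thus, \eqref{eq_zw} yields
\begin{equation}\label{eq_env}
\|w(t)\|+\|z'(t)\|\leq CM(t)^q\qquad\text{for all } t\geq T.
\end{equation}

Let $s$ be a maximizer for $t$. For any $r$ between $s$ and $t$ we have
\begin{equation}
e^{-\beta|r-s|}V(s)\leq M(r)\leq e^{\beta|r-t|}M(t)=e^{-\beta|r-s|}V(s),
\end{equation}
so equality holds throughout. In particular, $M(s)=V(s)$. Integrating \eqref{eq_env} between $s$ and $t$, we infer that
\begin{equation}
\|z(t)\|\geq V(s)-\|w(s)\|-\|z(t)-z(s)\|\geq V(s)-CV(s)^q.
\end{equation}
Since $V(s)\geq M(t)$, there is therefore an $\varepsilon>0$ with the following property: if $t$ has a maximizer $s$ with $V(s)^{q-1}\leq\varepsilon$, then
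\begin{equation}\label{eq_dom}
\|z(t)\|\geq\tfrac12M(t),\qquad\text{and hence}\qquad \|w(t)\|\leq C\|z(t)\|^q.
\end{equation}

Suppose first that $q<1$. Then \eqref{eq_dom} holds whenever $M(t)$ is large enough. Since $\|z\|\leq M+CM^q$, it holds in particular whenever $\Lambda(t)$ is large enough. Moreover, $V$ is unbounded because (i) fails. Hence $M$ is unbounded, and by \eqref{eq_dom} so is $\Lambda$. This proves the lemma for $q<1$.

Now let $q>1$. Then $V\to0$, so $M\to 0$ and $z\to 0$. Choose $T_0$ such that $V^{q-1}\leq\varepsilon$ on $[T_0,\infty)$. We claim that some time has a maximizer $T_1\geq T_0$. Otherwise, $V\leq M=O(e^{-\beta t})$. But if $V=O(e^{-\gamma t})$ with $\gamma>0$ and $q\gamma\neq 1$, then \eqref{eq_zw} and $z\to 0$ give $V=O(e^{-\min(1,q\gamma)t})$. Starting from some $\gamma\in(0,\beta]$ that is not a power of $1/q$, after finitely many steps we would get $V=O(e^{-t})$, which is alternative (i). This proves the claim.

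As observed above, $M(T_1)=V(T_1)$. Thus, for $s\leq T_1\leq t$ we have
\begin{equation}
e^{-\beta(t-s)}V(s)\leq e^{-\beta(t-T_1)}M(T_1)=e^{-\beta(t-T_1)}V(T_1).
\end{equation}
So every $t\geq T_1$ has a maximizer in $[T_1,\infty)$, and therefore satisfies \eqref{eq_dom}. In particular $z(t)\neq 0$ for $t\geq T_1$, and $\Lambda\to\infty$. This proves the lemma for $q>1$.
\end{proof}

Next, on the Euclidean space $(\cH_k,\|\cdot\|_2)$ we consider the $C^1$ functions
\begin{equation}\label{eq_J}
\Phi(Z)=\frac{1}{q+1}\int_S K|Z|^{q+1},\qquad J(Z)=\frac{\sgn(\alpha)}{b}\,\Phi(Z)-\frac m2\|Z\|_2^2.
\end{equation}
Since $\nabla\Phi(Z)=P(Kf(Z))$, the set $\cY$ is exactly the set of nonzero critical points of $J$.

\begin{proposition}[gradient flow with integrable error]\label{prop_ode}
Suppose that alternative (i) of Theorem \ref{thm_main} fails. Then $\kappa=\iota$. Moreover, for all large $\tau=\log t$, the function $Z(\tau)=t^mz(t)$ satisfies
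\begin{equation}\label{eq_Zbounds}
C^{-1}\leq\|Z(\tau)\|\leq C,\qquad \|t^mv(t)-Z(\tau)\|\leq Ce^{-\tau},
\end{equation}
and, with $\delta=\min(1,q)$,
\begin{equation}\label{eq_Zode}
\Big\|\frac{dZ}{d\tau}+\nabla J(Z)\Big\|_2\leq Ce^{-\delta\tau}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\Lambda_0\geq1$. At any time $t\geq T_1$ with $\Lambda(t)\geq\Lambda_0$, Lemma \ref{lem_MZ} (quantitative Merle--Zaag estimate) gives $\|w\|\leq C\|z\|/\Lambda$. Since $f$ is homogeneous of degree $q$ and locally H\"older continuous with exponent $\delta$, it follows that $\|f(z+w)-f(z)\|\leq C\|z\|^q\Lambda^{-\delta}$. Hence, at such times
\begin{equation}\label{eq_zode}
z'=-\frac\kappa a\Big(\nabla\Phi(z)+O\big(\|z\|^q\Lambda^{-\delta}\big)\Big),
\end{equation}
and consequently
\begin{equation}
\Lambda'=\frac{\kappa(q-1)}{a}\left(\frac{\int_SK|z|^{q+1}}{\|z\|_2^{q+1}}+O(\Lambda^{-\delta})\right).
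\end{equation}
The quotient in the bracket lies between two positive constants, and the factor in front has the sign of $\kappa\iota$. Thus, after increasing $\Lambda_0$, we obtain
\begin{equation}
C^{-1}\leq\kappa\iota\,\Lambda'\leq C\qquad\text{whenever } t\geq T_1 \text{ and }\Lambda(t)\geq\Lambda_0.
\end{equation}
If $\kappa\iota=-1$, then $\Lambda$ would be bounded, contrary to Lemma \ref{lem_MZ}. So $\kappa=\iota$. Once $\Lambda$ exceeds $\Lambda_0$ it therefore keeps increasing, and $C^{-1}t\leq\Lambda(t)\leq Ct$ for large $t$. As $\|z\|_2=\Lambda^{-m}$, this proves \eqref{eq_Zbounds}.

Finally, we have $\frac{dZ}{d\tau}=mZ+t^{m+1}z'$ and $t^{m+1}\nabla\Phi(z)=\nabla\Phi(Z)$. Since $\kappa/a=\sgn(\alpha)/b$, the estimate \eqref{eq_Zode} follows from \eqref{eq_zode}.
\end{proof}

So far we have not used that $K$ is analytic. It enters through the following two facts.
\begin{itemize}
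\item If $X\subset\R^d\times\R^n$ is globally subanalytic and all fibers $X_y\subset\R^n$ have finite volume, then $y\mapsto\mathrm{vol}_n(X_y)$ is a polynomial in globally subanalytic functions and their logarithms \cite{CLR}. In particular, it is definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DMM}.
\item If $H$ is a positive $C^1$ function on a bounded open set $U\subset\R^d$, definable in an o-minimal structure, then there are $c,\rho>0$ and a positive increasing $C^1$ function $\Psi$ on $(0,\infty)$ such that $\Psi'(H)|\nabla H|\geq c$ on $\{H<\rho\}$, see \cite[Theorem 1]{Kurdyka}.
\end{itemize}
In the next proof, the error term is absorbed into the Lyapunov function as in \cite{HT,CJ}.

\begin{lemma}[finite length]\label{lem_length}
If $K$ is real analytic, then every bounded solution of \eqref{eq_Zode} has finite length, and converges to a critical point of $J$.
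\end{lemma}

\begin{proof}
The integral $\int_SK|Z|^{q+1}$ equals $N$ times the volume of
\begin{equation}
X_Z=\Big\{(x,s)\in\R^{N}\times\R\,:\,0<|x|<1,\ \ 0<s<K\big(\tfrac x{|x|}\big)\big|Z\big(\tfrac{x}{|x|}\big)\big|^{q+1}\Big\}.
\end{equation}
Here $K$ is analytic on a compact manifold, $Z(\sigma)$ is a polynomial in $\sigma$ and in the coordinates of $Z$, and $q$ is rational by \eqref{eq_res}. Hence the sets $X_Z$ form a globally subanalytic family, and so $J$ is definable in $\R_{\mathrm{an},\exp}$.

Write $\eta=e^{-\delta\tau}$, and let a dot denote $d/d\tau$. Then $\dot Z=-\nabla J(Z)+E$ with $\|E\|_2\leq A\eta$ for some constant $A$. Setting $B=(A^2+1)/(4\delta)$, we compute
\begin{align}\label{eq_lyap}
\frac{d}{d\tau}\big(J(Z)+B\eta^2\big)&\leq-\|\nabla J\|_2^2+A\eta\|\nabla J\|_2-2\delta B\eta^2\nonumber\\
&\leq-\tfrac14\big(\|\nabla J\|_2+\eta\big)^2.
\end{align}
Thus $J(Z)+B\eta^2$ decreases strictly to a finite limit $J_\infty$. We apply Kurdyka's inequality to the function
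\begin{equation}
H(Z,\eta)=J(Z)+B\eta^2-J_\infty
\end{equation}
on the part of a large open ball in $\cH_k\times\R$ where it is positive. Since $|\nabla H|\leq C(\|\nabla J\|_2+\eta)$ for $\eta>0$, together with \eqref{eq_lyap} this yields
\begin{equation}
-\frac{d}{d\tau}\Psi(H)\geq\tfrac14\Psi'(H)\big(\|\nabla J\|_2+\eta\big)^2\geq c\big(\|\nabla J\|_2+\eta\big)
\end{equation}
for all large $\tau$. As $\Psi$ is positive, the right hand side is integrable, and hence so is $\|\dot Z\|_2$. Therefore $Z$ converges. Since $\|\nabla J(Z)\|_2$ is integrable, $\nabla J$ vanishes at the limit.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{thm_main}]
The two alternatives clearly exclude each other. If (i) fails, then by Proposition \ref{prop_ode} (gradient flow with integrable error) we have $\kappa=\iota$, and $Z$ is a bounded solution of \eqref{eq_Zode}. By Lemma \ref{lem_length} (finite length) it converges to a critical point $Y$ of $J$. The first estimate in \eqref{eq_Zbounds} shows that $Y\neq 0$, so $Y\in\cY$. The second one shows that $t^mv(t)\to Y$ uniformly on $S$, which is \eqref{eq_asymp}.
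\end{proof}

\bigskip

\section{The examples}

In this section $q>1$ and $\kappa=\iota$, so that $\kappa/a=1/b$. We look for solutions of the form
\begin{equation}
v=t^{-m}(Z+\omega),\qquad t\geq T\gg 1,
\end{equation}
where $Z(t)\in\cH_k$ and $\omega(t)\in C(S)$ are bounded and continuous. By Lemma \ref{lem_rep} (representation formula) and elliptic regularity, $v$ is a classical solution of \eqref{eq_cyl} for $t>T$ provided that
\begin{align}
t\,Z'&=mZ-\tfrac1bP\big(Kf(Z+\omega)\big),\label{eq_sysZ}\\
\omega(t)&=\kappa\, t^m\int_T^\infty G(t-s)\big[Kf(Z+\omega)(s)\big]s^{-m-1}\,ds.\label{eq_sysw}
\end{align}
Since $t/s\leq1+|t-s|$ for $s\geq1$, for every $\gamma\geq0$ we have
\begin{equation}\label{eq_conv}
t^m\int_T^\infty e^{-|t-s|}s^{-m-1-\gamma}\,ds\leq C_\gamma\, t^{-1-\gamma}.
\end{equation}
Here and below, all constants are independent of $T\geq 1$.

\begin{proof}[Proof of Theorem \ref{thm_exist}]
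We write $Z=Y+\zeta$. Since $Y\in\cY$, equation \eqref{eq_sysZ} becomes
\begin{equation}
t\zeta'-A\zeta=\cN(\zeta,\omega),
\end{equation}
where $A\zeta=m\zeta-\frac1bP(Kf'(Y)\zeta)$ is a symmetric operator on $\cH_k$, and
\begin{equation}
\cN(\zeta,\omega)=-\tfrac1bP\Big(K\big[f(Y+\zeta+\omega)-f(Y)-f'(Y)\zeta\big]\Big).
\end{equation}
Fix $\varepsilon\in(0,\frac12)$ such that $-\varepsilon$ is not an eigenvalue of $A$. On the eigenspace with eigenvalue $\mu$ we solve $t\zeta'-\mu\zeta=g$ by
\begin{equation}
\zeta(t)=\begin{cases}
-t^\mu\int_t^\infty s^{-\mu-1}g(s)\,ds&\text{if }\mu>-\varepsilon,\\[2pt]
\phantom{-}t^\mu\int_T^t s^{-\mu-1}g(s)\,ds&\text{if }\mu<-\varepsilon.
\end{cases}
\end{equation}
This defines a right inverse $\mathcal S$ of $t\partial_t-A$, which is bounded for the norm $\sup_{t\geq T}t^\varepsilon\|\cdot\|$ uniformly in $T$.

Consider the closed unit ball in the space of continuous pairs $(\zeta,\omega)$ with the norm
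\begin{equation}
\sup_{t\geq T}t^\varepsilon\|\zeta(t)\|+\sup_{t\geq T}t^{1/2}\|\omega(t)\|.
\end{equation}
We map $(\zeta,\omega)$ to the pair consisting of $\mathcal S\cN(\zeta,\omega)$ and the right hand side of \eqref{eq_sysw}. Since $f\in C^1$, on this ball we have
\begin{equation}
\|\cN(\zeta,\omega)-\cN(\tilde\zeta,\tilde\omega)\|\leq o(1)\|\zeta-\tilde\zeta\|+C\|\omega-\tilde\omega\|,
\end{equation}
where $o(1)\to0$ as $T\to\infty$. So the first component of the map vanishes at the origin, and has Lipschitz constant $o(1)+CT^{\varepsilon-1/2}$. By \eqref{eq_conv}, the second component has both size and Lipschitz constant at most $CT^{-1/2}$. For large $T$ the map is therefore a contraction of the ball into itself. Its fixed point gives a solution with $\|t^mv(t)-Y\|\leq t^{-\varepsilon}$.
\end{proof}

To produce rotations we need a spiral that survives exponentially small errors. Near the great circle $\{\theta_3=\dots=\theta_N=0\}$ in $S$, but away from it, we use the functions
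\begin{equation}
\xi=(\theta_3^2+\dots+\theta_N^2)^{-1/2},\qquad\varphi=\arg(\theta_1+i\theta_2),\qquad\psi=\varphi-\xi.
\end{equation}
We fix a smooth even function $h$ on $S$ that vanishes on the circle and satisfies
\begin{equation}\label{eq_h}
h=e^{-\xi}(2-\cos4\psi)\qquad\text{for }\xi\geq2.
\end{equation}
Such a function exists, because the expression in \eqref{eq_h} is invariant under $\theta\mapsto-\theta$ and vanishes to infinite order along the circle.

\begin{lemma}[stable spiral]\label{lem_spiral}
Given $0<\mu_0\leq\mu_1$, there are $\theta_0\in S$ and $\varepsilon>0$ with the following property. If $\theta:[0,\infty)\to S$ is a $C^1$ curve with $\theta(0)=\theta_0$ and
\begin{equation}
\dot\theta=-\mu(\tau)\nabla h(\theta)+E(\tau),\qquad \mu_0\leq\mu\leq\mu_1,\qquad|E|\leq\varepsilon e^{-\tau/2},
\end{equation}
then along this curve $\xi\to\infty$, and a continuous branch of $\varphi$ tends to $\infty$.
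\end{lemma}

\begin{proof}
The gradients of $\xi$ and $\varphi$ are orthogonal, with $|\nabla\xi|^2=\xi^4-\xi^2$ and $|\nabla\varphi|^2=(1-\xi^{-2})^{-1}$. For $\xi\geq2$ we thus have $|\nabla\psi|\leq|\nabla\xi|^2$, and
\begin{equation}
\nabla h=-e^{-\xi}(2-\cos4\psi)\nabla\xi+4e^{-\xi}\sin4\psi\,\nabla\psi.
\end{equation}
In particular, $\nabla h\neq0$ for $2\leq\xi<\infty$, and $|\nabla h|\leq C\xi^2e^{-\xi}$. Moreover,
\begin{equation}\label{eq_walls}
\begin{aligned}
\langle\nabla h,\nabla\psi\rangle&=e^{-\xi}|\nabla\xi|^2&&\text{if }\psi=0,\\
\langle\nabla h,\nabla\psi\rangle&\leq-2e^{-\xi}|\nabla\xi|^2&&\text{if }\psi=-\tfrac\pi8.
\end{aligned}
\end{equation}

We choose $\theta_0$ with $\psi=-\frac{\pi}{16}$ and $\xi=\xi_0$, where $\xi_0\geq 4$ is large. We then choose $\varepsilon$ small compared to $e^{-\xi_0}$. We claim that for all $\tau\geq0$,
\begin{equation}\label{eq_channel}
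-\tfrac\pi8<\psi<0,\qquad\xi_0-2<\xi<\xi_0+1+\tfrac\tau2.
\end{equation}
Suppose not, and consider the interval up to the first time at which one of these inequalities fails. On this interval $|E|\leq\varepsilon e^{\xi_0+1}e^{-\xi}\leq\frac12\mu_0e^{-\xi}$. By \eqref{eq_walls}, it follows that $\dot\psi<0$ if $\psi=0$ and $\dot\psi>0$ if $\psi=-\frac\pi8$. So the bounds for $\psi$ cannot fail. Next, $|\dot\xi|\leq C\xi^4e^{-\xi}<\frac12$ if $\xi_0$ is large, so the upper bound for $\xi$ cannot fail. Finally, we have
\begin{equation}\label{eq_hdot}
\tfrac{d}{d\tau}h(\theta)\leq-\mu_0|\nabla h|^2+C\varepsilon e^{-\tau/2}.
\end{equation}
This gives $e^{-\xi}\leq h\leq3e^{-\xi_0}+2C\varepsilon\leq4e^{-\xi_0}$, so the lower bound for $\xi$ cannot fail either. This proves \eqref{eq_channel}.

By \eqref{eq_hdot}, the function $h(\theta)$ converges and $|\nabla h(\theta)|^2$ is integrable. If the limit were positive, then $\xi$ would be bounded, so $|\nabla h(\theta)|$ would be bounded away from zero, which is impossible. Hence $h(\theta)\to0$, and thus $\xi\to\infty$. By \eqref{eq_channel}, also $\varphi=\xi+\psi\to\infty$.
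\end{proof}

It remains to realize this spiral by a coefficient $K$.

\begin{proof}[Proof of Theorem \ref{thm_rot}]
Here $k=1$. We identify $\cH_1$ isometrically with $\R^N$, using the orthonormal basis of normalized coordinate functions. On the unit sphere of $\cH_1$, the function $\Phi$ from \eqref{eq_J} is then a fixed positive multiple of the cosine transform
\begin{equation}
\theta\mapsto\int_SK(\sigma)|\langle\theta,\sigma\rangle|^p\,d\sigma,\qquad p=q+1\in(2,3].
\end{equation}
By the Funk--Hecke formula (see e.g. \cite{Rubin}), for even $j$ this transform acts on $\cH_j$ as multiplication by
\begin{equation}
(-1)^{j/2}\,2\pi^{\frac{N-1}{2}}\,\frac{\Gamma(\frac{p+1}2)\,\Gamma(\frac{j-p}{2})}{\Gamma(-\frac p2)\,\Gamma(\frac{j+N+p}{2})}.
\end{equation}
Since $p$ is not an even integer, these numbers are nonzero, and their modulus is comparable to $(1+j)^{-p-N/2}$. Hence the transform is a bijection of the smooth even functions on $S$. So there is a smooth function $K_1$ such that, for $K=1+\epsilon K_1$, we have
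\begin{equation}\label{eq_Phi_h}
\Phi(\theta)=\mathrm{const}+\epsilon\,h(\theta)\qquad\text{for }\|\theta\|_2=1.
\end{equation}
We fix $\epsilon>0$ so small that $K$ is positive and lies in the given neighborhood of $1$.

Since $q>1$, we can fix $0<R_0<1<R_1$ such that $\langle Z,\nabla J(Z)\rangle$ is negative for $\|Z\|_2=R_0$ and positive for $\|Z\|_2=R_1$. Let $\theta_0$ and $\varepsilon$ be given by Lemma \ref{lem_spiral} (stable spiral) for $\mu_i=\epsilon R_i^{q-1}/b$. Consider the closed convex set
\begin{equation}
\mathcal X=\big\{\omega\in C([T,\infty)\times S)\,:\,\|\omega(t)\|\leq t^{-1/2}\big\},
\end{equation}
with the topology of locally uniform convergence. Given $\omega\in\mathcal X$, let $Z$ be the solution of \eqref{eq_sysZ} with $Z(T)=\theta_0$. As long as $\|Z\|_2\leq R_1$, we have
\begin{equation}\label{eq_Zrot}
tZ'=-\nabla J(Z)+O(t^{-1/2}).
\end{equation}
Hence, if $T$ is large, $Z$ exists for all $t\geq T$ and satisfies $R_0\leq\|Z\|_2\leq R_1$. Let $\tilde\omega$ be the right hand side of \eqref{eq_sysw}. By \eqref{eq_conv} we have $\|\tilde\omega(t)\|\leq C/t$, so $\tilde\omega\in\mathcal X$ if $T$ is large. The map $\omega\mapsto\tilde\omega$ is continuous, by continuous dependence for \eqref{eq_sysZ} and dominated convergence. Its image is relatively compact by the Lipschitz bounds in Lemma \ref{lem_rep} (representation formula). The Schauder--Tychonoff theorem now gives a fixed point, and thus a solution $v=t^{-m}(Z+\omega)$ of \eqref{eq_cyl}.

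Finally, set $\theta=Z/\|Z\|_2$ and $\tau=\log(t/T)$. Since $\Phi$ is homogeneous of degree $q+1$, it follows from \eqref{eq_Phi_h} and \eqref{eq_Zrot} that
\begin{equation}
\dot\theta=-\frac{\epsilon}{b}\|Z\|_2^{q-1}\,\nabla h(\theta)+E,\qquad|E|\leq CT^{-1/2}e^{-\tau/2}.
\end{equation}
Taking $T$ so large that $CT^{-1/2}\leq\varepsilon$, we can apply Lemma \ref{lem_spiral} (stable spiral). Thus $\theta$ approaches the great circle and winds around it infinitely many times. Since $\alpha=N-1$ and $\omega\to0$, the function $u=|x|^{-\alpha}v$ has the asserted form.
\end{proof}

\bigskip

\begin{thebibliography}{ASW12}

\bibitem[AMA05]{AMA} P.-A. Absil, R. Mahony and B. Andrews, \emph{Convergence of the iterates of descent methods for analytic cost functions}, SIAM J. Optim. 16 (2005), 531--547.

\bibitem[AS88]{AS} D. Adams and L. Simon, \emph{Rates of asymptotic convergence near isolated singularities of geometric extrema}, Indiana Univ. Math. J. 37 (1988), 225--254.

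\bibitem[ASW10]{ASW1} J. Andersson, H. Shahgholian and G. Weiss, \emph{Uniform regularity close to cross singularities in an unstable free boundary problem}, Comm. Math. Phys. 296 (2010), 251--270.

\bibitem[ASW12]{ASW2} J. Andersson, H. Shahgholian and G. Weiss, \emph{On the singularities of a free boundary through Fourier expansion}, Invent. Math. 187 (2012), 535--587.

\bibitem[Avi87]{Aviles} P. Aviles, \emph{Local behavior of solutions of some elliptic equations}, Comm. Math. Phys. 108 (1987), 177--192.

\bibitem[BB94]{BB} M.-F. Bidaut-V\'eron and M. Bouhar, \emph{On characterization of solutions of some nonlinear differential equations and applications}, SIAM J. Math. Anal. 25 (1994), 859--875.

\bibitem[BV91]{BV} M.-F. Bidaut-V\'eron and L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.

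\bibitem[CGS89]{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem[CH24]{ChoiHung} B. Choi and P.-K. Hung, \emph{Thom's gradient conjecture for nonlinear evolution equations}, arXiv:2405.17510.

\bibitem[CJ03]{CJ} R. Chill and M. Jendoubi, \emph{Convergence to steady states in asymptotically autonomous semilinear evolution equations}, Nonlinear Anal. 53 (2003), 1017--1039.

\bibitem[CLR00]{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem[CMV89]{CMV} X.-Y. Chen, H. Matano and L. V\'eron, \emph{Anisotropic singularities of solutions of nonlinear elliptic equations in $\R^2$}, J. Funct. Anal. 83 (1989), 50--97.

\bibitem[DH22]{DH} W. Du and R. Haslhofer, \emph{A nonexistence result for rotating mean curvature flows in $\R^4$}, arXiv preprint, 2022.

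\bibitem[DMM94]{DMM} L. van den Dries, A. Macintyre and D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. 140 (1994), 183--205.

\bibitem[FL93]{FL} S. Filippas and W. Liu, \emph{On the blowup of multidimensional semilinear heat equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 313--344.

\bibitem[GS81]{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem[HT01]{HT} S.-Z. Huang and P. Tak\'a\v{c}, \emph{Convergence in gradient-like systems which are asymptotically autonomous and analytic}, Nonlinear Anal. 46 (2001), 675--698.

\bibitem[Kur98]{Kurdyka} K. Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier 48 (1998), 769--783.

\bibitem[Lio80]{Lions} P.-L. Lions, \emph{Isolated singularities in semilinear problems}, J. Differential Equations 38 (1980), 441--450.

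\bibitem[MZ98]{MZ} F. Merle and H. Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. 51 (1998), 139--196.

\bibitem[PM82]{PdM} J. Palis and W. de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.

\bibitem[PS02]{PS} P. Pol\'a\v{c}ik and F. Simondon, \emph{Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains}, J. Differential Equations 186 (2002), 586--610.

\bibitem[Rub98]{Rubin} B. Rubin, \emph{Inversion of fractional integrals related to the spherical Radon transform}, J. Funct. Anal. 157 (1998), 470--487.

\bibitem[Sim83]{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem[ST18]{ST} N. Soave and S. Terracini, \emph{The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem}, Adv. Math. 334 (2018), 243--299.

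\bibitem[V\'er81a]{Veron_infty} L. V\'eron, \emph{Comportement asymptotique des solutions d'\'equations elliptiques semi-lin\'eaires dans $\R^N$}, Ann. Mat. Pura Appl. 127 (1981), 25--50.

\bibitem[V\'er81b]{Veron_sing} L. V\'eron, \emph{Singular solutions of some nonlinear elliptic equations}, Nonlinear Anal. 5 (1981), 225--242.

\bibitem[Whi92]{White} B. White, \emph{Nonunique tangent maps at isolated singularities of harmonic maps}, Bull. Amer. Math. Soc. 26 (1992), 125--129.

\bibitem[XY26]{XY} M. Xu and H. Yang, \emph{On the structure of isolated singularities for semilinear elliptic equations}, arXiv:2608.08573.

\end{thebibliography}

\end{document}
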